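\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title{Sharp conditions for summability of orbital series\\ and for nonmeasurability of their sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The series $\theta(t)+\theta(qt)+\theta(q^2t)+\cdots$, where $\theta$ is periodic with zero mean, is studied under the Hardy--Kolmogorov axioms. Lyubich proved that it is summable almost everywhere, and that its sum is nonmeasurable if $\theta$ is a trigonometric polynomial in which no ratio of frequencies is a power of $q$. We give sharp forms of both statements. For quasianalytic $\theta$ a single summation works outside an explicit countable set, at whose points no summation works. Quasianalyticity cannot be dropped. Under the condition on frequencies, the sum is nonmeasurable for every nonzero $\theta\in L_2$, and no weaker bound on the size of $\theta$ suffices: every tail bound which does not force $\theta\in L_2$ is met by a function whose series is almost everywhere Ces\`aro summable of every positive order.
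\end{abstract}

\section{Introduction and main theorems}
\label{sec:intro}

In 1925 Kolmogorov \cite{kolmogorov25} asserted that any way of summing the series $\sum\sin 3^nt$ which obeys the usual formal rules would produce a nonmeasurable function. The rules are those of \cite{hardy49}, Section 1.3. For the series $\sum\cos 2^nt$ the nonmeasurability was proved by Zygmund (\cite{zygmund59}, Ch.~5, Problem 26). Lyubich \cite{lyubich08} showed that the required summations exist, and extended both facts to a class of series; see also his survey \cite{lyubich12}. In the present paper we determine how far his theorem extends. We begin with its setting.

A series is identified with the sequence $x=(\xi_n)_{n\ge0}$ of its complex terms, and $T$ denotes the shift, $Tx=(\xi_{n+1})$.

\begin{definition}
A \emph{summation} is a linear functional $\sigma$, defined on a $T$-invariant linear space $L$ of series, such that $\sigma(x)-\sigma(Tx)=\xi_0$ for all $x\in L$. The elements of $L$ are called \emph{$\sigma$-summable}. A family of series $X(t)$ is \emph{summable on a set} $A$ if there is one $\sigma$ for which all $X(t)$, $t\in A$, are $\sigma$-summable.
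\end{definition}

The Ces\`aro methods $(C,\alpha)$, $\alpha>0$, are examples. Let $\pi_0$ be the series $1+1+\cdots$. By \cite{lyubich08}, Theorem 1.8, for a $T$-invariant space $L$,
\begin{equation}
\label{eq:crit}
L \text{ carries a summation}\iff \pi_0\notin L .
\end{equation}

Fix an integer $q\ge2$. Let $\T=\R/2\pi\Z$, let $\mes$ denote normalized Haar measure, and let $f(t)=qt$. For a function $\theta$ on $\T$ consider the \emph{orbital series}
\begin{equation}
\label{eq:series}
X(t):\quad \theta(t)+\theta(qt)+\cdots+\theta(q^nt)+\cdots .
\end{equation}
Since $TX(t)=X(qt)$, any sum $\psi(t)=\sigma(X(t))$ satisfies the cohomological equation (c.e.)
\begin{equation}
\label{eq:ce}
\psi(t)-\psi(qt)=\theta(t).
\end{equation}

\begin{definition}
An integrable function $\theta$ on $\T$ or $\T^d$, with Fourier spectrum $\spec\theta=\{\nu:\hat\theta(\nu)\neq0\}$, is called \emph{$q$-free} if $\nu\in\spec\theta$ implies $q^j\nu\notin\spec\theta$ for all $j\ge1$.
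\end{definition}

A $q$-free function has zero mean. The main theorem of \cite{lyubich08} (Theorem 4.8) is the following.

\begin{theorem}[Lyubich]
\label{thm:L}
If $\theta\in L_1(\T)$ has zero mean, then \eqref{eq:series} is summable on a set of full measure, and its sum satisfies \eqref{eq:ce}. If $\theta\ne0$ is a trigonometric polynomial in which no ratio of two frequencies is a power of $q$, then \eqref{eq:ce} has no measurable solution.
\end{theorem}

Two questions remain. First, the exceptional set here comes from the ergodic theorem, and for Kolmogorov's series it has Hausdorff dimension $1$. Which points really have to be excluded? Second, the polynomials in the last statement are $q$-free, and this condition makes sense in the whole class $L_1$ of the first statement. Does it always force nonmeasurability?

Let $E_\theta$ be the set of $t\in\T$ whose $f$-orbit ends in a cycle over which the sum of the values of $\theta$ is not zero. It consists of rational multiples of $\pi$. The definition of the Denjoy--Carleman classes is recalled in Section \ref{sec:qa}. The real-analytic functions form a quasianalytic one.

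\begin{theorem}
\label{thm:A}
Let $\cC$ be a Denjoy--Carleman class.
\begin{enumerate}
\item If $\cC$ is quasianalytic and $\theta\in\cC$ has zero mean, then \eqref{eq:series} is summable on $\T\setminus E_\theta$, and it is not summable at any point of $E_\theta$.
\item If $\cC$ is not quasianalytic, then for some $\theta\in\cC$ with zero mean there are uncountably many points at which \eqref{eq:series} is not summable.
\end{enumerate}
\end{theorem}

The answer to the second question is negative, and the boundary lies exactly at $L_2$. For a nonincreasing function $W:[1,\infty)\to[0,\infty)$, let $\mathcal K_W$ be the class of all nonzero $q$-free $\theta\in L_1(\T)$ such that
\begin{equation*}
\mes\{|\theta|>\lambda\}\le W(\lambda),\qquad\lambda\ge1 .
\end{equation*}

\begin{theorem}
\label{thm:B}
\begin{enumerate}
\item Let $\theta\in L_2(\T)$ be nonzero and $q$-free. Then every function satisfying \eqref{eq:ce} a.e.\ is unbounded on each measurable set of positive measure, and hence is nonmeasurable. In particular, this holds for all $\theta\in\mathcal K_W$ if $\int_1^\infty\lambda W(\lambda)\,d\lambda<\infty$.
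\item If $\int_1^\infty\lambda W(\lambda)\,d\lambda=\infty$, then $\mathcal K_W$ contains a real function $\theta\in\bigcap_{p<2}L_p$ for which \eqref{eq:series} is $(C,\alpha)$-summable a.e.\ for every $\alpha>0$. Its sum is a measurable solution of \eqref{eq:ce}.
\end{enumerate}
\end{theorem}

Part (1) of Theorem \ref{thm:B} follows quickly from a known central limit theorem (Section \ref{sec:l2}). The main work is the construction for part (2), which occupies Sections \ref{sec:walsh} and \ref{sec:meas}.

\begin{example}
There is a summation which sums Kolmogorov's series $\sum\sin3^nt$ at every $t$ with $t/\pi$ irrational, and the sum is unbounded on every measurable set of positive measure. No summation works for all $t$, since at $t=\pi/4$ the series is $\pi_0/\sqrt2$.
\end{example}

\section{Quasianalytic series}
\label{sec:qa}

Let $(M_k)$ be a logarithmically convex sequence of positive numbers such that $\sup_{k\ge1}(M_{k+1}/M_k)^{1/k}<\infty$. The corresponding \emph{Denjoy--Carleman class} $\cC$ consists of the smooth functions $F$, in any number of variables, which on each compact set satisfy
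\begin{equation*}
|D^\beta F|\le AB^{|\beta|}\beta!\,M_{|\beta|}\quad\text{for all }\beta,
\end{equation*}
with some constants $A,B$. It is closed under sums, products, composition and differentiation (\cite{bierstone04}, Sections 2 and 4). It is \emph{quasianalytic} if each of its functions on a connected open set is determined by its Taylor series at any one point.

We use resolution of singularities in the form proved by Bierstone and Milman (\cite{bierstone04}, Theorem 5.9). \emph{Let $\cC$ be quasianalytic, and let $F\not\equiv0$ be a real function of class $\cC$ on an open ball in $\R^d$. Every point of the ball has a neighbourhood $V$ for which there is a proper surjective $\cC$-mapping $\pi:V'\to V$, from a $\cC$-manifold of dimension $d$, such that near each point of $V'$, in suitable $\cC$-coordinates, $F\circ\pi$ is a monomial times a nonvanishing function.}

The next lemma is a form of their topological Noetherianity theorem. The family of equations in it may be infinite.

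\begin{lemma}
\label{lem:cover}
Let $\cC$ be quasianalytic, let $Z$ be the set of common zeros of a family of $\cC$-functions on an open set $U\subset\R^d$, and let $K\subset U$ be compact. There are finitely many $\cC$-mappings $g_i:Y_i\to U$, where each $Y_i$ is an open Euclidean ball or a point, such that
\begin{equation*}
Z\cap K\subset\bigcup_i g_i(Y_i)\subset Z .
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that the functions are real. We use induction on $d$, the case $d=0$ being trivial. By compactness it is enough to treat a small compact neighbourhood $K$ of a given point. Take a ball $Y\subset U$ around this point. If all functions of the family vanish on $Y$, the inclusion of $Y$ is the required mapping.

Otherwise, resolve a member $F$ of the family which is not identically zero on $Y$, and take $K\subset V$. The set $\pi^{-1}(Z\cap K)$ is compact, and $F\circ\pi$ vanishes on it. So it is covered by finitely many compact subsets of coordinate hyperplanes in charts of $V'$. Apply the induction hypothesis, on each of these hyperplanes, to the pull-back of the whole family, and compose the resulting mappings with $\pi$.
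\end{proof}

\begin{lemma}
\label{lem:null}
If $g$ is a nonconstant real function of a quasianalytic class on a ball, then the $g$-preimage of every null subset of $\R$ is null.
\end{lemma}

\begin{proof}
Some first-order derivative $G$ of $g$ is not identically zero. By quasianalyticity, at each zero of $G$ some $D^\beta G$ vanishes and has nonzero gradient. Hence the zeros of $G$ lie in countably many smooth hypersurfaces. Away from these zeros $g$ is a submersion.
\end{proof}

The summability statement holds for more general mappings than $t\mapsto qt$. In the following theorem $f$ is arbitrary, and $E_\theta$ is defined with respect to it.

\begin{theorem}
\label{thm:qa}
Let $f:\T\to\T$ and $\theta:\T\to\C$ belong to one quasianalytic class, and suppose that for a.e.\ $t$
\begin{equation}
\label{eq:avg}
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\theta(f^nt)=0 .
\end{equation}
Then $X(t)=(\theta(f^nt))$ is summable on $\T\setminus E_\theta$, and at no point of $E_\theta$.
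\end{theorem}

\begin{proof}
If $t\in E_\theta$, then $T^N(1+T+\cdots+T^{l-1})X(t)$ is a nonzero multiple of $\pi_0$ for suitable $N$ and $l$. So $X(t)$ is not summable.

The space $L=\Span\{X(t):t\notin E_\theta\}$ is $T$-invariant. By \eqref{eq:crit} we have to show that $\pi_0\notin L$. Suppose that
\begin{equation*}
\pi_0=\sum_{k=1}^d\lambda_kX(t_k)+(p_n),
\end{equation*}
where the points $t_k$ have infinite orbits, and $(p_n)$ is a linear combination of series $X(t)$ with preperiodic $t\notin E_\theta$. After applying a power of $T$ we may assume that $(p_n)$ is periodic, of period $l$ say. Its sum over a period is zero. In particular, $d\ge1$. Put
\begin{equation}
\label{eq:Z}
Z=\Bigl\{x\in\R^d:\ \sum_{k=1}^d\lambda_k\theta(f^nx_k)=1-p_n\ \text{ for all }n\ge0\Bigr\}.
\end{equation}
This set contains the representatives in $[0,2\pi)^d$ of the points $(f^{jl}t_1,\dots,f^{jl}t_d)$, $j\ge0$. Any two of them differ in every coordinate, because the orbits are infinite.

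By Lemma \ref{lem:cover}, two of these points lie in the image of one $\cC$-mapping $g:Y\to Z$, where $Y$ is a ball. Thus every component of $g$ is nonconstant. By Lemma \ref{lem:null}, for a.e.\ $y\in Y$ all $d$ coordinates of $x=g(y)$ satisfy \eqref{eq:avg}. Averaging the equations in \eqref{eq:Z} over $n$ at such a point gives $0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $f(t)=qt$ the condition \eqref{eq:avg} holds by the ergodic theorem. This gives (1).

A nonquasianalytic class contains a function $\chi$ with mean $1$ supported in any prescribed open arc (\cite{hormander}, Theorems 1.3.5 and 1.3.8). Take the interior of the arc on which the base $q$ expansion of $t/2\pi$ begins with the digits $11$, and let $\theta=1-\chi$. Then $X(t)=\pi_0$ whenever every second digit of $t/2\pi$ is $0$. This gives (2).
\end{proof}

From now on $f(t)=qt$ again. A summation is \emph{regular} if it assigns to each convergent series its ordinary sum. The summation in Theorem \ref{thm:A} cannot be regular if $E_\theta\neq\emptyset$. In fact, much more is true.

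\begin{prop}
Let $\theta$ be continuous, let $E_\theta\ne\emptyset$, and let $\sigma$ be a regular summation. Then the set $\mathcal N$ of those $t$ for which \eqref{eq:series} is not $\sigma$-summable has Hausdorff dimension $1$.
\end{prop}

\begin{proof}
Let $a$ be a point of period $l$ whose cycle has sum $c\ne0$, and fix $m\ge2$. Split the positive integers into consecutive intervals $I_1,J_1,I_2,J_2,\dots$ with $|I_i|=i$ and $|J_i|=i^2$. By the digits of $t$ we mean those of $t/2\pi$ in base $q$. Let $t_0$ have the digits of $a$ on all $I_i$, and independent uniformly distributed digits on all $J_i$. For $1\le j\le m$, obtain $t_j$ from $t_0$ by restoring the digits of $a$ on the $J_i$ with $i\equiv j\pmod m$.

A window of fixed length, placed far enough out, meets at most one $J_i$. In such a window one of $t_1,\dots,t_m$ agrees with $a$ and the others agree with $t_0$. Put
\begin{equation*}
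y=X(t_1)+\cdots+X(t_m)-(m-1)X(t_0).
\end{equation*}
By uniform continuity the terms of $y-X(a)$ tend to zero. So the terms $\zeta_n$ of $z=(1+T+\cdots+T^{l-1})y$ tend to $c$, and the series $z-Tz$ converges to $\zeta_0-c$. If $z$ were $\sigma$-summable, we would have $\sigma(z-Tz)=\zeta_0$, contrary to regularity. Hence at least one of $t_0,\dots,t_m$ always lies in $\mathcal N$.

The random digits of each $t_j$ have density at least $1-1/m$. Therefore, for every $\beta<1-1/m$, the probability that $t_j$ lies in an arc of length $\varepsilon$ is $O(\varepsilon^\beta)$. It follows that each $t_j$ almost surely avoids any given set of dimension less than $1-1/m$. Thus $\dim\mathcal N\ge1-1/m$ for all $m$.
\end{proof}

\section{Square-integrable series}
\label{sec:l2}

Write $S_n\theta=\sum_{k=0}^{n-1}\theta\circ f^k$. We use the theorem of Billingsley \cite{billingsley61} and Ibragimov \cite{ibragimov63}: \emph{the partial sums of a real stationary ergodic sequence of martingale differences with finite variance, divided by $\sqrt n$, converge in distribution to the centered normal law with the same variance.}

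\begin{lemma}
\label{lem:clt}
If $\theta\in L_2(\T)$ is nonzero and $q$-free, then $\mes\{|S_n\theta|\le M\}\to0$ for every $M$.
\end{lemma}

\begin{proof}
We can write $\theta=\sum_pc_p\exp(ipq^{k(p)}t)$, where $p$ runs over the integers not divisible by $q$. Put $D=\sum_pc_pe^{ipt}$. By dominated convergence,
\begin{equation}
\label{eq:mart}
\|S_n\theta-S_nD\|_2^2=2\sum_p|c_p|^2\min(n,k(p))=o(n).
\end{equation}
Let $\mathcal B$ be the Borel $\sigma$-algebra. No frequency of $D$ is divisible by $q$, so $\mathbb E(D\mid f^{-1}\mathcal B)=0$. Thus the real and imaginary parts of $D\circ f^k$, read in reverse order, are stationary ergodic martingale differences. At least one of these parts is nonzero. By the quoted theorem and \eqref{eq:mart}, the corresponding part of $S_n\theta/\sqrt n$ has a nondegenerate normal limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Suppose that $|\psi|\le M$ on a measurable set $A$ with $\mes A>0$. Since $S_n\theta=\psi-\psi\circ f^n$ a.e., we have $|S_n\theta|\le2M$ a.e.\ on $A\cap f^{-n}A$. The measure of this set tends to $(\mes A)^2$, because $f$ is mixing. This contradicts Lemma \ref{lem:clt}.
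\end{proof}

\begin{remark}
The link between \eqref{eq:ce} and the central limit theorem goes back to Fortet \cite{fortet40} and Kac \cite{kac46}, and approximation by martingale differences to Gordin \cite{gordin69}. For limit theorems under conditions on the Fourier coefficients see \cite{cohen13}. Fukuyama \cite{fukuyama99} proved the absence of measurable solutions for an example of Kac with zero limiting variance.
\end{remark}

\section{Walsh polynomials}
\label{sec:walsh}

Now assume that $\int_1^\infty\lambda W(\lambda)\,d\lambda=\infty$, or equivalently $\sum4^nW(2^n)=\infty$. Then also $\sum\min(4^nW(2^n),1)=\infty$. So we may replace $W$ by $\min(W,\lambda^{-2})$ and assume that
\begin{equation}
\label{eq:W}
0<W(\lambda)\le\lambda^{-2},\qquad\sum_n4^nW(2^n)=\infty .
\end{equation}
We measure the size of a function $F$ on a probability space by
\begin{equation*}
[F]=\inf\bigl\{\varepsilon>0:\ \mes\{|F|>\varepsilon\lambda\}\le\varepsilon W(\lambda)\ \text{ for all }\lambda\ge1\bigr\}.
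\end{equation*}
This quantity depends only on the distribution of $|F|$. Every $\varepsilon>[F]$ satisfies the condition in braces, and $[F]\le\|F\|_\infty$.

\begin{lemma}
\label{lem:gauge}
\begin{enumerate}
\item $[\sum F_j]\le\sum[F_j]$ for finite sums and for a.e.\ convergent series.
\item If $|G|\le K|F|$ with $K\ge1$, then $[G]\le K[F]$.
\item If $[F]<1$, then $\|F\|_1\le2[F]$.
\item If the $F_j$ are uniformly bounded and $|F_j|\to|F|$ in distribution, then $[F_j]\to[F]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\sum F_j|>\lambda\sum\varepsilon_j$, then $|F_j|>\lambda\varepsilon_j$ for some $j$. This gives (1), and (2) is immediate. If $[F]<\varepsilon\le1$, then $\|F\|_1\le\varepsilon+\varepsilon^2\int_1^\infty W\le2\varepsilon$, which gives (3).

In (4), first let $F=0$, and let $|F_j|\le B$ and $0<\varepsilon<B$. For large $j$ we have $\mes\{|F_j|>\varepsilon\}\le\varepsilon W(B/\varepsilon)$, and this implies $[F_j]\le\varepsilon$. In general, the decreasing rearrangements $F_j^*$ of $|F_j|$ converge a.e.\ on $(0,1)$ to $F^*$. Hence $|[F_j]-[F]|\le[F_j^*-F^*]\to0$.
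\end{proof}

A \emph{Walsh polynomial} is a real function on a cube $\{-1,1\}^d$ with the uniform measure. It has a unique expansion in the monomials $\prod_{i\in S}x_i$. Its \emph{Walsh spectrum} is the family of sets $S$ which occur with nonzero coefficient.

Two functions with disjoint spectra are orthogonal, so they cannot both be close in $L_2$ to one function of modulus $1$. The next lemma shows that they can be close to it in the sense of $[\,\cdot\,]$. This is the only place where the divergence in \eqref{eq:W} is needed.

\begin{lemma}
\label{lem:pair}
For every $\eta>0$ there are Walsh polynomials $b$ and $u$ such that $|b|=1$, $[u]<\eta$, and the Walsh spectra of $b+u$ and $b-u$ are disjoint.
\end{lemma}

\begin{proof}
For $n\ge1$ consider the polynomials in $2n$ variables
\begin{equation*}
b_n=\prod_{i=1}^n\frac{1+x_i+y_i-x_iy_i}{2},\qquad
u_n=\prod_{i=1}^n\frac{1+x_i+y_i+x_iy_i}{2}.
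\end{equation*}
(The first is the standard bent function, see \cite{rothaus76}.) We have $|b_n|=1$, while $u_n$ equals $2^n$ on a set of measure $4^{-n}$ and vanishes elsewhere. All coefficients of $u_n$ are $2^{-n}$, and all those of $b_n$ are $\pm2^{-n}$. Hence $b_n+u_n$ and $b_n-u_n$ have disjoint spectra.

Let $0<\varepsilon<\min(\eta,1)$ and $w_n=W(2^n/\varepsilon)$. By \eqref{eq:W}, $w_n$ decreases to zero and
\begin{equation*}
\frac43\sum_{n\ge1}4^n(w_n-w_{n+1})\ge\sum_{n\ge1}4^nw_n=\infty .
\end{equation*}
So there are finitely many dyadic rationals $p_n\ge0$ such that
\begin{equation*}
\sum_np_n=1,\qquad p_n\le\varepsilon4^n(w_n-w_{n+1}).
\end{equation*}
Partition an auxiliary cube into sets $A_n$ of measure $p_n$. Give each pair $(b_n,u_n)$ its own group of variables and one further variable $z_n$, and put
\begin{equation*}
b=\sum_n\mathbf 1_{A_n}z_nb_n,\qquad u=\sum_n\mathbf 1_{A_n}z_nu_n .
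\end{equation*}
Then $|b|=1$. A monomial of $b\pm u$ contains exactly one $z_n$, and its part in the variables of $b_n$ is a monomial of $b_n\pm u_n$. Thus the two spectra are disjoint.

Finally, let $\lambda\ge1$, and let $n_0$ be the least $n\ge1$ with $2^n>\varepsilon\lambda$. Then
\begin{equation*}
\mes\{|u|>\varepsilon\lambda\}=\sum_{n\ge n_0}p_n4^{-n}\le\varepsilon w_{n_0}\le\varepsilon W(\lambda),
\end{equation*}
so $[u]\le\varepsilon$.
\end{proof}

\begin{lemma}
\label{lem:h}
Let $m,J\ge1$ be integers and let $\eta>0$. There are Walsh polynomials $h,h_1,\dots,h_m$ on one cube such that
\begin{enumerate}
\item $h=2^J$ on a set of measure $2^{-J}$, and $h=0$ elsewhere;
\item $[h_k-h]<\eta$ for all $k$;
\item the Walsh spectra of $h_1-1,\dots,h_m-1$ are pairwise disjoint and do not contain the empty set.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find Walsh polynomials $g,g_1,\dots,g_m$ with zero mean such that $|g|=1$, the spectra of the $g_k$ are pairwise disjoint, and $[g_k-g]<2^{-J}\eta$. For $m=1$ take $g=g_1=x_1$. To pass from $m$ to $2m$, take $b,u$ from Lemma \ref{lem:pair} in new variables, replace $g$ by $gb$, and replace each $g_k$ by the two functions $g_k(b\pm u)$. The means are zero, the $2m$ spectra are pairwise disjoint, and
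\begin{equation*}
[g_k(b\pm u)-gb]\le[g_k-g]+\max(1,\|g_k\|_\infty)\,[u].
\end{equation*}
This is less than $2^{-J}\eta$ if $[u]$ is small enough. Discarding superfluous functions, we obtain every $m$.

Now take copies $g^{(j)},g_k^{(j)}$, $1\le j\le J$, in disjoint groups of variables. Let $P_j=\prod_{i<j}(1+g^{(i)})$ and
\begin{equation*}
h=\prod_{j=1}^J(1+g^{(j)})=1+\sum_{j=1}^JP_jg^{(j)},\qquad h_k=1+\sum_{j=1}^JP_jg_k^{(j)} .
\end{equation*}
Then (1) is clear, and (2) follows from $|P_j|\le2^{j-1}$. Every monomial of $h_k-1$ is nonconstant, and its part in the last group of variables that it involves is a monomial of $g_k$. This determines $k$ and proves (3).
\end{proof}

\section{Measurable sums}
\label{sec:meas}

We keep the assumption \eqref{eq:W}. Multiplication by $q$ on any torus is denoted by $f$, and we write $UF=F\circ f$ and $\Delta=1-U$. We shall construct a $q$-free function of the form $\theta=\Delta^2\varphi$, where $\varphi$ is measurable and grows slowly along almost every orbit. Three simple lemmas are needed first.

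\begin{lemma}
\label{lem:v}
Let $r$ be a real trigonometric polynomial with zero mean, and let $\eta>0$. There is a real trigonometric polynomial $v$ with $[r-\Delta^2v]<\eta$.
\end{lemma}

\begin{proof}
Let $A_n=(1+U+\cdots+U^{n-1})/n$. Then $1-A_n=\Delta Q_n(U)$ for a real polynomial $Q_n$. With $v=Q_n(U)^2r$ we get $r-\Delta^2v=(2-A_n)A_nr$. These functions are bounded by $3\|r\|_\infty$ and tend to zero in $L_2$ by the mean ergodic theorem. Apply Lemma \ref{lem:gauge}(4).
\end{proof}

\begin{lemma}
\label{lem:rho}
For every $\gamma>0$ there is a measurable function $\rho:\T\to\{-1,1\}$ with zero mean such that $\mes\{U\rho\ne\rho\}<\gamma$.
\end{lemma}

\begin{proof}
Let $F_n=\sum_{k<n}\sin q^kt$, and let $\rho=\sign F_n$ outside the finitely many zeros of $F_n$. The mean is zero because $F_n$ is odd. Since $|UF_n-F_n|\le2$, we have $U\rho=\rho$ wherever $|F_n|>2$. By Lemma \ref{lem:clt} it suffices to take $n$ large.
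\end{proof}

For an integer $R\ge1$ define $\iota_R:\T\to\T^{1+d}$ by $\iota_R(t)=(t,Rt,\dots,R^dt)$. This mapping commutes with $f$. It turns the character with frequency $\nu\in\Z^{1+d}$ into the character with frequency $P_\nu(R)=\nu_0+\nu_1R+\cdots+\nu_dR^d$.

\begin{lemma}
\label{lem:R}
For every continuous $F$ on $\T^{1+d}$ we have $F\circ\iota_R\to F$ in distribution as $R\to\infty$. If $\Theta$ is a $q$-free trigonometric polynomial on $\T^{1+d}$, then for infinitely many $R$ the numbers $P_\nu(R)$, $\nu\in\spec\Theta$, are distinct and $\Theta\circ\iota_R$ is $q$-free.
\end{lemma}

\begin{proof}
If $\nu\ne0$, then $P_\nu(R)\ne0$ for large $R$. So the image of Haar measure under $\iota_R$ converges weakly to Haar measure, which is the first statement.

For the same reason the numbers $P_\nu(R)$, $\nu\in\spec\Theta$, are distinct and nonzero for $R\ge R_0$. Suppose that $R_0\le R\le Y$ and $P_\nu(R)=q^jP_\mu(R)$, where $\mu,\nu\in\spec\Theta$ and $j\ge1$. Then $j=O(\log Y)$. For given $\mu,\nu,j$ the polynomial $P_\nu-q^jP_\mu$ is nonzero, because $\Theta$ is $q$-free, and so it has at most $d$ roots. Hence only $O(\log Y)$ values $R\le Y$ have to be excluded.
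\end{proof}

Call $(\theta,\varphi)$ an \emph{admissible pair} if $\theta$ and $\varphi$ are real trigonometric polynomials on $\T$ and $\theta$ is $q$-free. The inductive step makes the error $\theta-\Delta^2\varphi$ arbitrarily small. The change in $\varphi$ may be very large, but only on a small set which most orbits do not visit for a long time.

\begin{prop}
\label{prop:step}
Let $(\theta,\varphi)$ be an admissible pair, let $J\ge1$ be an integer, and let $\eta>0$. There is an admissible pair $(\theta',\varphi')$ such that
\begin{enumerate}
\item the Fourier coefficients of $\theta'$ and $\theta$ agree on $\spec\theta$;
\item $[\theta'-\theta]<2^J[\theta-\Delta^2\varphi]+\eta$;
\item $[\theta'-\Delta^2\varphi']<\eta$;
\item for all $t$ outside a set of measure less than $2^{-J}+\eta$,
\begin{equation*}
|(\varphi'-\varphi)(q^nt)|\le\eta\log(n+3),\qquad n\ge0 .
\end{equation*}
\end{enumerate}
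\end{prop}

\begin{proof}
The polynomial $r=\theta-\Delta^2\varphi$ has zero mean, so
\begin{equation*}
r=\sum_{k=1}^mr_k,\qquad r_k(t)=a_k\cos kt+a'_k\sin kt .
\end{equation*}
By Lemma \ref{lem:v} choose $v$ with $2^J[r-\Delta^2v]<\eta/3$. Put $B=2^J\|v\|_\infty$ and choose $N\ge2$ with $\eta\log(N+3)\ge B$. By Lemma \ref{lem:h} choose $h,h_1,\dots,h_m$ on a cube $\{-1,1\}^d$ such that
\begin{equation}
\label{eq:hk}
\sum_{k=1}^m\max(1,\|r_k\|_\infty)\,[h_k-h]<\eta/3 .
\end{equation}
We regard them as multilinear polynomials on $[-1,1]^d$. Then $0\le h\le2^J$ on this whole set.

Given $\rho:\T\to[-1,1]$, define the following functions of $(t,x)\in\T\times\T^d$:
\begin{gather*}
H=h(\rho(x_1),\dots,\rho(x_d)),\qquad H_k=h_k(\rho(x_1),\dots,\rho(x_d)),\\
\Theta=\theta(t)+\sum_{k=1}^mr_k(t)(H_k-1),\qquad\Phi=\varphi(t)+v(t)H .
\end{gather*}
For every such $\rho$ we have $|\Phi-\varphi|\le B$, and
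\begin{align}
\label{eq:id1}
\Theta-\theta&=\sum_kr_k(H_k-H)+r(H-1),\\
\label{eq:id2}
\Theta-\Delta^2\Phi&=\sum_kr_k(H_k-H)+(r-\Delta^2v)H+\bigl(H\Delta^2v-\Delta^2(vH)\bigr).
\end{align}

First take $\rho$ from Lemma \ref{lem:rho}. The vector $(\rho(x_1),\dots,\rho(x_d))$ is then uniformly distributed on the cube. By \eqref{eq:hk} and the choice of $v$,
\begin{equation*}
\Bigl[\sum_kr_k(H_k-H)\Bigr]<\eta/3,\qquad[(r-\Delta^2v)H]<\eta/3,\qquad[r(H-1)]\le2^J[r].
\end{equation*}
Outside a set of measure at most $dN\gamma$ we have $H=UH=\cdots=U^NH$. The last term of \eqref{eq:id2} vanishes wherever these equalities hold, and it is bounded by $8B$ everywhere. By Lemma \ref{lem:gauge}(4) its size is less than $\eta/3$ for small $\gamma$. Wherever these equalities hold and $H=0$, we also have $U^n(\Phi-\varphi)=0$ for all $n\le N$. Thus, for small $\gamma$,
\begin{equation}
\label{eq:three}
\begin{gathered}
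{[\Theta-\theta]}<2^J[r]+\eta,\qquad[\Theta-\Delta^2\Phi]<\eta,\\
\mes\Bigl\{\max_{0\le n\le N}|U^n(\Phi-\varphi)|\ge\eta\Bigr\}<2^{-J}+\eta .
\end{gathered}
\end{equation}
These strict inequalities persist when the three functions in them are approximated in distribution by uniformly bounded functions. For the first two this is Lemma \ref{lem:gauge}(4). For the third it holds because the set $[\eta,\infty)$ is closed.

The Fej\'er means of $\rho$ are real trigonometric polynomials with zero mean and values in $[-1,1]$, and they converge to $\rho$ in measure. So we may replace $\rho$ by one of them and keep \eqref{eq:three}. Now $\Theta$ and $\Phi$ are real trigonometric polynomials.

We claim that $\Theta$ is $q$-free. Since $\rho$ has zero mean, each frequency $\mu\in\Z^d$ of $\prod_{i\in S}\rho(x_i)$ has support $\{i:\mu_i\ne0\}=S$. Hence the frequencies of $\Theta$ are of two kinds:
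\begin{itemize}
\item $(\nu,0)$, where $\nu\in\spec\theta$; the coefficient here is $\hat\theta(\nu)$;
\item $(\pm k,\mu)$, where $1\le k\le m$ and the support of $\mu$ is a nonempty set from the Walsh spectrum of $h_k-1$.
\end{itemize}
Suppose that one frequency is $q^j$ times another, with $j\ge1$. Their components in $\Z^d$ have the same support, so they are of the same kind. The first kind is impossible because $\theta$ is $q$-free. For the second kind the support determines $k$, by Lemma \ref{lem:h}(3). This gives $k=q^jk$, which is impossible too.

Finally, put $\theta'=\Theta\circ\iota_R$ and $\varphi'=\Phi\circ\iota_R$, with $R$ from the second statement of Lemma \ref{lem:R}. This pair is admissible and satisfies (1). If $R$ is large, the inequalities \eqref{eq:three} pass to it by the first statement of that lemma. They give (2), (3), and (4) for $n\le N$. For $n>N$, (4) follows from $|\varphi'-\varphi|\le B$.
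\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
We construct admissible pairs $(\theta_j,\varphi_j)$, $j\ge3$, such that
\begin{equation}
\label{eq:err}
[\theta_j-\Delta^2\varphi_j]<4^{-j}.
\end{equation}
Take $\theta_3=\frac12\sin t$ and obtain $\varphi_3$ from Lemma \ref{lem:v}. Pass from $j$ to $j+1$ by Proposition \ref{prop:step} with $J=j$ and $\eta=4^{-j-1}$. Then
\begin{equation*}
\sum_{j\ge3}[\theta_{j+1}-\theta_j]\le\sum_{j\ge3}\bigl(2^{-j}+4^{-j-1}\bigr)<\frac12 .
\end{equation*}
By Lemma \ref{lem:gauge}, $\theta_j$ converges in $L_1$ and a.e.\ to a real function $\theta$ with $[\theta]<1$. Hence $\mes\{|\theta|>\lambda\}\le W(\lambda)\le\lambda^{-2}$ for $\lambda\ge1$, and $\theta\in L_p$ for all $p<2$.

A nonzero Fourier coefficient of $\theta_j$ is never changed later. So $\spec\theta$ is the increasing union of the sets $\spec\theta_j$. It follows that $\theta$ is nonzero and $q$-free, that is, $\theta\in\mathcal K_W$.

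By the Borel--Cantelli lemma, for a.e.\ $t$ there is $j_0$ such that
\begin{equation*}
|(\varphi_{j+1}-\varphi_j)(q^nt)|\le4^{-j-1}\log(n+3),\qquad j\ge j_0,\quad n\ge0 .
\end{equation*}
Thus $\varphi_j$ converges a.e.\ to a measurable function $\varphi$. Since $\varphi_{j_0}$ is bounded, for a.e.\ $t$ the numbers $y_n=\varphi(q^nt)$ are $O(\log n)$. By \eqref{eq:err} we have $\theta=\Delta^2\varphi$ a.e. Hence $\psi=\Delta\varphi$ is a measurable solution of \eqref{eq:ce}, and for a.e.\ $t$
\begin{equation*}
\sum_{i=0}^k\theta(q^it)=\psi(t)-(y_{k+1}-y_{k+2}),\qquad k\ge0 .
\end{equation*}

Let $0<\alpha\le1$, and write $C_n^\beta=\binom{n+\beta}{n}$. The $n$th Ces\`aro mean of order $\alpha$ of \eqref{eq:series} equals
\begin{equation*}
\psi(t)-\frac1{C_n^\alpha}\sum_{k=0}^nC_{n-k}^{\alpha-1}(y_{k+1}-y_{k+2}).
\end{equation*}
The weights $C_{n-k}^{\alpha-1}$ are monotone in $k$ and lie in $(0,1]$. By partial summation the last sum is $O(\log n)$, while $C_n^\alpha\sim n^\alpha/\Gamma(\alpha+1)$. So the means converge to $\psi(t)$. The orders $\alpha>1$ follow from $\alpha=1$.
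\end{proof}

\begin{cor}
Let $G:[0,\infty)\to[0,\infty)$ be nondecreasing. The following statements are equivalent.
\begin{enumerate}
\item The c.e.\ \eqref{eq:ce} has no measurable solution a.e.\ for any nonzero $q$-free $\theta\in L_1$ with $\int G(|\theta|)<\infty$.
\item $\liminf_{\lambda\to\infty}G(\lambda)/\lambda^2>0$.
\end{enumerate}
In particular, the last statement of Theorem \ref{thm:L} extends to the $q$-free functions in $L_p$ if and only if $p\ge2$.
\end{cor}

\begin{proof}
Under (2) every such $\theta$ lies in $L_2$, and Theorem \ref{thm:B}(1) applies. If (2) fails, choose $\lambda_0=1$ and $\lambda_j\ge2\lambda_{j-1}$ with $G(\lambda_j)\le2^{-j}\lambda_j^2$, $j\ge1$. Put $W=\lambda_j^{-2}$ on $[\lambda_{j-1},\lambda_j)$. Each of these intervals contributes at least $3/8$ to $\int\lambda W(\lambda)\,d\lambda$, while every $\theta\in\mathcal K_W$ satisfies
\begin{equation*}
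\int G(|\theta|)\le G(1)+\sum_{j\ge1}G(\lambda_j)W(\lambda_{j-1})<\infty .
\end{equation*}
Now Theorem \ref{thm:B}(2) shows that (1) fails.
\end{proof}

\begin{remark}
In Theorem \ref{thm:B}(2) one cannot take $\alpha=0$: by ergodicity, for a.e.\ $t$ the terms $\theta(q^nt)$ do not tend to zero. Nor can the sum be integrable. Indeed, if $\theta$ is $q$-free, $\nu\in\spec\theta$, and $\psi\in L_1$ solves \eqref{eq:ce}, then $\hat\psi(q^j\nu)=\hat\theta(\nu)$ for all $j\ge0$, contrary to the Riemann--Lebesgue lemma.
\end{remark}

\begin{remark}
Cohomological equations with measurable but nonintegrable solutions were constructed by Anosov \cite{anosov73} and Kornfeld \cite{kornfeld76}, and stationary orthogonal sequences which violate the central limit theorem by Herrndorf \cite{herrndorf83}. Multiplication by a rapidly oscillating function of mean $1$, concentrated on a small set, is the device of Menshov's correction theorems, see \cite{bary64}. The additional difficulty here is that the multiplier $H$ must be almost invariant under $f$, while the product must be $q$-free. Lemma \ref{lem:h} overcomes it by giving each frequency of $r$ its own approximate copy of $H$.
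\end{remark}

\end{document}
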